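# PosSLP and the exact solution of Shapley games and poorman bidding games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two problems whose solutions are in general irrational: comparing the value of a Shapley stochastic game with a rational number, and doing the same for the threshold budget of a bidding game. For poorman and taxman bidding games, we show that the problem is polynomial-time Turing equivalent to PosSLP. The same holds for Shapley games in which, at each state, one of the players has a bounded number of actions. For arbitrary Shapley games, the problem lies in $\mathrm{NP}^{\mathrm{PosSLP}}\cap\mathrm{coNP}^{\mathrm{PosSLP}}$, and it is in NP if and only if PosSLP is. The algorithms use an affine rescaling to carry Newton's method past the few scales at which it stalls.

## 1. Problems and results

**PosSLP** asks whether an integer, given by a straight-line program over $1,+,-,\times$, is positive. The class $\mathrm P^{\mathrm{PosSLP}}$ captures polynomial time with exact unit-cost arithmetic [1]. Throughout, $\|\cdot\|$ is the maximum norm.

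**Shapley games** [19]. There are $n$ states. At state $s$, the maximizer picks $i\le k_s$ and the minimizer simultaneously picks $j\le k'_s$. The maximizer receives $u_{sij}$. Play moves to state $t$ with probability $P_{sij}(t)$, and stops with the remaining probability, which is at least $\gamma>0$. All data are rationals written in binary. The value vector $x^*$ is the unique fixed point of

$$F_s(x)=\operatorname{val}A_s(x),\qquad A_s(x)_{ij}=u_{sij}+\sum_tP_{sij}(t)x_t,$$

where val is the value of a matrix game. The problem **VALUE** asks whether $x^*_s\ge c$, for a given state $s$ and rational $c$.

**Bidding games** [14]. Two players with budgets summing to 1 move a token on a directed graph. In each turn both bid, and the higher bidder moves. He pays a fraction $\tau$ of his bid to the bank and the rest to his opponent, and the budgets are renormalized. This is *taxman* bidding. The cases $\tau=0$ and $\tau=1$ are *Richman* and *poorman* bidding.

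Player 1 wants to reach a target set. From vertex $v$, he wins if his budget is above a threshold $\mathrm{Th}(v)$ and loses if it is below. The problem **THRESH**$_\tau$ asks whether $\mathrm{Th}(v)\ge c$.

### Best previous results

Approximate fixed points of maximum-norm contractions can now be found in polynomial time. This is due to OpenAI, as explained by Fearnley [12], and improves on the quasipolynomial bound of [20]. It puts Richman games and the *approximation* of Shapley games in polynomial time. It does not decide VALUE or THRESH$_\tau$ for $\tau>0$, which can require exponentially many bits of precision.

Etessami and Yannakakis [11] showed that VALUE is in PSPACE and is hard for the sum-of-square-roots problem. It is in P for a constant number of states [13]. Asadi and Chatterjee [2] recently proved membership in $\exists\mathbb R\cap\text{co-}\exists\mathbb R$, and PosSLP-hardness, for the more general reachability and limit-average games. I know of no better upper bound for Shapley games, even with two actions per player.

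For poorman and taxman games, the known upper bound is PSPACE, through the existential theory of the reals [5, 6]. I know of no lower bound. Existing hardness results for bidding games add features such as charging [4], random vertices [7] or player-owned vertices [3].

### New results

Let $B=\max_s\binom{k_s+k'_s}{k_s}$.

**Theorem 1.**

- (a) VALUE is in $\mathrm{NP}^{\mathrm{PosSLP}}\cap\mathrm{coNP}^{\mathrm{PosSLP}}$.
- (b) With a PosSLP oracle, VALUE can be decided in time polynomial in the input length and $B$.
- (c) PosSLP many-one reduces to VALUE, even with $\gamma=1/2$ and at most two actions per player.

Thus VALUE is Turing equivalent to PosSLP when one player at each state has at most $d$ actions, for any fixed $d\ge2$. The same holds when both players have logarithmically many actions. In view of [2], the main new content is (a) and (b). Recall that $\mathrm{NP}^{\mathrm{PosSLP}}\subseteq\exists\mathbb R$.

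For unrestricted games, **VALUE is in NP if and only if PosSLP is**. One direction is (c). For the other, PosSLP reduces to its complement by $N\mapsto1-N$, so $\mathrm{PosSLP}\in\mathrm{NP}$ implies $\mathrm{NP}^{\mathrm{PosSLP}}=\mathrm{NP}$.

**Theorem 2.** Let $\tau\in(0,1]$ be rational.

- (a) THRESH$_\tau$ is in $\mathrm P^{\mathrm{PosSLP}}$. Without an oracle, thresholds can be approximated within $2^{-b}$ in time polynomial in $b$ and the input length.
- (b) PosSLP many-one reduces to THRESH$_\tau$, even on graphs of out-degree at most two that are acyclic apart from two absorbing sinks.

This settles the complexity of poorman and taxman reachability games up to Turing equivalence. Part (a) extends to parity objectives by the reductions to reachability in [5, 6].

### Method and credit

Avni, Goharshady, Henzinger and Mallik [4] add vertex-dependent charges $R_1,R_2$ to the two budgets and then normalize. A budget $h$ becomes

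$$\frac{h+R_1}{1+R_1+R_2}=y+\rho h,\qquad \rho=\frac1{1+R_1+R_2},\quad y=\rho R_1 .$$

Up to clamping, a threshold $x$ after the charge corresponds to the threshold $(x-y)/\rho$ before it. So a charge magnifies thresholds, and the threshold operator stays monotone.

Our change of coordinates has a similar form, with the same doubly exponentially small $\rho$ in every coordinate. The transformed operator is then still nonexpansive. Solving it coarsely yields new digits of the fixed point at any depth.

We alternate this with Newton's method, which Pollatschek and Avi-Itzhak [16] applied to Shapley games. The main estimate is that a suitably chosen Newton step is slow only near polynomially many scales.

Using Newton's method in exact arithmetic to decide comparisons goes back to Tiwari [21]; see also [1, 9]. The alternation of short and long steps resembles Vavasis and Ye [22]. Our lower bound simulates arithmetic with very small numbers, in the spirit of [10, 15].

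## 2. Tools

A *step* is an ordinary computation step, or an exact arithmetic operation or comparison on rationals. Polynomially many steps can be simulated in $\mathrm P^{\mathrm{PosSLP}}$ by storing numerators and denominators as straight-line programs [1].

**Fact A** (OpenAI; see [12, Theorem 4.1]). Given rationals $\lambda,\varepsilon\in(0,1)$ in binary and query access to a maximum-norm $\lambda$-contraction $g:[0,1]^n\to[0,1]^n$, one can find $h$ with $\|g(h)-h\|\le\varepsilon$ using polynomially many queries and polynomial time.

We apply Fact A only to piecewise affine maps whose pieces have coefficients of polynomial bit length. Only Theorems 1(b) and 2(a) depend on it.

**Fact B.** There is an absolute constant $C$ with the following property. Let $X\subseteq\mathbb R$ be defined by an existential formula of length $L$ whose polynomials have degree at most two and rational coefficients. Then every nonzero boundary point of $X$ has absolute value greater than $2^{-2^{L^C}}$.

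Indeed, quantifier elimination [8, 17] describes $X$ by integer polynomials whose coefficients have $2^{\mathrm{poly}(L)}$ bits. Every boundary point is a root of a nonzero one of them, and Cauchy's root bound applies.

**From approximation to decision.** In both problems, $x^*$ will be the unique vector satisfying such a formula of polynomial length. Apply Fact B to $\{x^*_s-c\}$. We get a polynomially bounded $m$ such that, for $\varepsilon=2^{-2^m}$, either $x^*_s=c$ or $|x^*_s-c|>2\varepsilon$. The number $\varepsilon$ is computed by $m$ squarings.

It therefore suffices to find $y$ with $\|y-x^*\|\le\varepsilon$. Then $x_s^*\ge c$ if and only if $y_s\ge c-\varepsilon$.

## 3. Magnification and acceleration

In this section, $F:\mathbb R^n\to\mathbb R^n$ is monotone and nonexpansive, and maps rational vectors to rational vectors. It has a fixed point $x^*$ with $\|x^*\|\le1$. We are given a rational $K\ge1$ such that

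$$\|y-x^*\|\le K\|F(y)-y\|\quad\text{for all }y.\tag{E}$$

An *estimate* is a rational pair $(y,\rho)$ with $\rho>0$ and $\|y-x^*\|\le\rho$.

**Lemma 3 (magnification).** Given an estimate $(y,\rho)$ and a rational $\delta\in(0,1)$, one can compute an estimate $(y',\delta\rho)$. The number of steps and evaluations of $F$ is polynomial in $n$ and the bit lengths of $K$ and $\delta$, independently of $y$ and $\rho$.

*Proof.* Conjugate $F$ by an affine rescaling:

$$G(h)=\frac{F(y+\rho h)-y}{\rho}.$$

Then $G$ is monotone and nonexpansive. It fixes $h^*=(x^*-y)/\rho$, where $\|h^*\|\le1$, and it satisfies (E) with the same $K$.

The values of $G$ may be too long to write in binary, so we round them. Put $\eta=\delta/(12K)$. For $h\in(\eta\mathbb Z)^n$, let $g(h)$ be $(1-2\eta)G(h)$ rounded down coordinatewise to multiples of $\eta^2$. This map is monotone on the grid.

Extend $g$ affinely over the standard (Freudenthal) triangulation. Its simplices have vertices $h^0\le\dots\le h^n=h^0+\eta\mathbf 1$, where consecutive vertices differ in one coordinate. On such a simplex, the partial derivatives of $g_i$ are nonnegative, and their sum is

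$$\frac{g_i(h^n)-g_i(h^0)}{\eta}\le(1-2\eta)+\eta=1-\eta .$$

So $g$ is a $(1-\eta)$-contraction. On the same simplex, both $g_i(h)$ and $(1-2\eta)G_i(h)$ lie between $g_i(h^0)$ and $(1-2\eta)G_i(h^n)$. Hence

$$\|g(h)-(1-2\eta)G(h)\|\le\eta\quad\text{for all }h.$$

In particular, $\|g(0)\|\le3$ and $\|g(h^*)-h^*\|\le3\eta$. The first bound shows that $g$ maps the cube $[-3/\eta,3/\eta]^n$ into itself.

A query to $g$ on this cube takes $n+1$ evaluations of $F$. Each rounding is a binary search of $O(\log(1/\eta))$ steps, and produces a number of polynomial bit length. After rescaling the cube, Fact A yields $h$ with $\|g(h)-h\|\le\eta$.

Now $\|h-h^*\|\le\eta+(1-\eta)\|h-h^*\|+3\eta$. So $\|h-h^*\|\le4$ and $\|G(h)\|\le5$. It follows that

$$\|G(h)-h\|\le10\eta+\eta+\eta=12\eta.$$

By (E), $\|h-h^*\|\le\delta$. Return $y'=y+\rho h$. ∎

For a finite nonempty set $S\subset(0,\infty)$ of *critical scales*, define

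$$\omega=\omega_S(\rho)=\max_{\sigma\in S}\min(\sigma/\rho,\ \rho/\sigma).$$

Every $\sigma\in S\cup\{0\}$ satisfies

$$\sigma\le\rho\ \Rightarrow\ \sigma\le\omega\rho,\qquad\qquad\sigma>\rho\ \Rightarrow\ 1/\sigma\le\omega/\rho.\tag{1}$$

A *Newton step for $S$* takes an estimate $(y,\rho)$ with $\rho\le1$ and returns a rational $z$ with

$$\|z-x^*\|\le K\rho\,\omega_S(\rho).\tag{N}$$

The set $S$ appears only in the analysis and may depend on $x^*$.

**Algorithm.** Start from the estimate $(0,1)$ and repeat the following round.

1. Apply the Newton step to the current estimate, obtaining $z$.
2. Compute $\rho'=K\|F(z)-z\|$. If $\rho'=0$, stop, since $z=x^*$. Otherwise $(z,\rho')$ is an estimate by (E).
3. Apply Lemma 3 to $(z,\rho')$ with $\delta=1/(4K^2)$.

**Lemma 4.** Within $(m+2)|S|$ rounds, the algorithm finds $x^*$ or an estimate with $\rho\le2^{-2^m}$.

*Proof.* By nonexpansiveness and (N), $\rho'\le2K\|z-x^*\|\le2K^2\rho\omega$. So the new radius is at most $\rho\omega/2$.

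Put $t=\log_2(1/\rho)$ and $\Theta=\{\log_2(1/\sigma):\sigma\in S\}$. Initially $t=0$, and each round gives

$$t_{\rm new}\ge t+1+\operatorname{dist}(t,\Theta).$$

Assign each round to a point $\theta\in\Theta$ nearest to $t$, and fix $\theta$.

If $t\le\theta$, then $t_{\rm new}>\theta$. Since $t$ always increases, this happens at most once.

If $t>\theta$, then $t_{\rm new}-\theta+1\ge2(t-\theta+1)$. So the $(m+1)$-st such round starts with $t-\theta+1>2^m$ and ends with $t_{\rm new}>2^m$.

Hence at most $m+2$ rounds are assigned to $\theta$ before the goal is reached. ∎

## 4. Upper bounds for Shapley games

Scale the rewards and $c$ so that $|u_{sij}|\le\gamma$. Then $\|x^*\|\le1$. The map $F$ is a monotone $(1-\gamma)$-contraction, so (E) holds for every $K\ge1/\gamma$. Let $k$ be the largest number of actions of a player at a state, and put $K=17k/\gamma$.

The vector $x^*$ is the only $x$ for which there are probability vectors $p_s,q_s$ with $p_s^\top A_s(x)\ge x_s\mathbf 1^\top$ and $A_s(x)q_s\le x_s\mathbf 1$ for all $s$. So the decision procedure of Section 2 applies.

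Fix an estimate $(y,\rho)$, a state $s$, a set $I$ of rows and a set $J$ of columns. Probability vectors $p$ on $I$ and $q$ on $J$ are *balanced on $(I,J)$* if

$$|(A_s(y)q)_i-y_s|\le2\rho\quad(i\in I),\qquad|(p^\top A_s(y))_j-y_s|\le2\rho\quad(j\in J).\tag{2}$$

Let $M_{s,I,J}$ be the $I\times J$ matrix with entries $A_s(x^*)_{ij}-x^*_s$. Its singular values will be the critical scales.

**Lemma 5.** Suppose that $p,q$ are balanced on $(I,J)$ and that $S$ contains the nonzero singular values of $M=M_{s,I,J}$. Then

$$|p^\top A_s(x^*)q-x_s^*|\le17k\rho\omega .$$

*Proof.* The left side equals $|p^\top Mq|$. Each entry of $M$ is within $2\rho$ of $A_s(y)_{ij}-y_s$. By (2), all entries of $Mq$ and $M^\top p$ have absolute value at most $4\rho$. Both vectors therefore have Euclidean norm at most $4\rho\sqrt k$.

Take a singular value decomposition $M=\sum_i\sigma_ie_if_i^\top$, and put $a_i=e_i^\top p$ and $b_i=f_i^\top q$. Then $p^\top Mq=\sum_i\sigma_ia_ib_i$. By (1) and Cauchy–Schwarz,

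$$\sum_{\sigma_i\le\rho}\sigma_i|a_ib_i|\le\omega\rho\,\|p\|_2\|q\|_2\le\omega\rho$$

and

$$\sum_{\sigma_i>\rho}\frac{|\sigma_ia_i|\,|\sigma_ib_i|}{\sigma_i}\le\frac\omega\rho\,\|M^\top p\|_2\|Mq\|_2\le16k\omega\rho .$$

Adding the two bounds proves the lemma. ∎

**The Newton step.** Given a balanced pair $p_s,q_s$ at every state, solve the linear system

$$z_s=p_s^\top A_s(z)q_s\qquad(s=1,\dots,n).$$

Its right side is an affine $(1-\gamma)$-contraction. If $S$ contains the relevant singular values, Lemma 5 shows that this contraction moves $x^*$ by at most $17k\rho\omega$. Hence $\|z-x^*\|\le17k\rho\omega/\gamma$, which is (N).

### Proof of Theorem 1(b)

Solve each matrix game by enumerating the bases of the two players' linear programs. Each program has at most $B$ bases. So $F$ can be evaluated in a number of steps polynomial in $B$ and the input length. The resulting optimal strategies have supports of size at most $d_s=\min(k_s,k'_s)$.

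In the Newton step, use these optimal strategies of $A_s(y)$, and let $I,J$ be their supports. By complementary slackness, all the payoffs appearing in (2) equal $F_s(y)$. Since $|F_s(y)-y_s|\le2\rho$, the strategies are balanced.

The number of subsets of size at most $d_s$ of either action set is at most

$$\sum_i\binom{k_s}i\binom{k'_s}i=\binom{k_s+k'_s}{k_s}\le B.$$

Let $S$ consist of $1$ and the nonzero singular values of all $M_{s,I,J}$ with $|I|,|J|\le d_s$. Then $|S|\le1+nkB^2$, and (N) holds in every round. Lemma 4 and Section 2 finish the proof. ∎

### Proof of Theorem 1(a)

The point is that one pair $(I,J)$ per state can serve in all rounds.

Guess the supports $I_s,J_s$ of an optimal pair $p_s^*,q_s^*$ of $A_s(x^*)$. For a correct guess, complementary slackness gives

$$M_{s,I_s,J_s}\,q^*_s=0,\qquad (p_s^*)^\top M_{s,I_s,J_s}=0.$$

So this pair is balanced on $(I_s,J_s)$ for *every* estimate. In each round, (2) therefore defines nonempty rational polytopes of vectors $p$ and $q$.

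Let $S$ consist of $1$ and the nonzero singular values of these $n$ matrices. Then $|S|\le1+nk$.

Run the algorithm of Section 3 with three changes.

- To find balanced pairs, guess the constraints that define a vertex of each polytope. Solve for the vertex and check its feasibility.
- To evaluate $F$, guess optimal bases for both players. Solve for the strategies and check that they form a saddle point.
- In place of Lemma 3, guess $h\in(\delta\mathbb Z)^n$ with $\|h\|\le1$, and continue with $(z+\rho'h,\delta\rho')$. If $(z,\rho')$ is an estimate, some such $h$ gives an estimate.

Every guess has polynomially many bits. A computation path is abandoned if a check fails.

Let $\varepsilon$ be as in Section 2, and choose a polynomially bounded $m'$ with $2K\cdot2^{-2^{m'}}\le\varepsilon$. Run $(m'+2)(1+nk)$ rounds, or stop earlier at an exact fixed point. Finally, check that the resulting vector $y$ satisfies $K\|F(y)-y\|\le\varepsilon$.

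By Lemma 4, correct guesses pass this check. By (E), every path that passes has $\|y-x^*\|\le\varepsilon$, whatever it guessed, and so determines the correct answer. This gives $\mathrm{NP}^{\mathrm{PosSLP}}$ algorithms for VALUE and for its complement. ∎

## 5. The upper bound for bidding games

For a vector $x$, let $x_v^-$ and $x_v^+$ be its minimum and maximum over the successors of $v$. We use the following known characterization ([14]; also [4, Section 3] with zero charges). Thresholds are $0$ on targets and $1$ on vertices with no path to a target. At all other vertices,

$$\mathrm{Th}(v)=\frac{(1-\tau)\mathrm{Th}_v^-+\mathrm{Th}_v^+}{2-\tau+\tau(\mathrm{Th}_v^+-\mathrm{Th}_v^-)} .$$

Put $x^*=2\,\mathrm{Th}-1$ and $\kappa=\tau/(2-\tau)\in(0,1]$. The equation becomes

$$x_v^*=\Phi(x_v^{*-},x_v^{*+}),\qquad\Phi(a,b)=\frac{a+b}{2+\kappa|b-a|}.\tag{3}$$

Equivalently,

$$x_v^*=\alpha_vx_v^{*+}+\beta_vx_v^{*-},\qquad\alpha_v=\frac{1-\kappa x_v^*}2,\quad\beta_v=\frac{1+\kappa x_v^*}2.\tag{4}$$

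**Preprocessing.** Merge the targets into a sink $\bot$ of value $-1$. Merge the vertices that cannot reach a target into a sink $\top$ of value $1$.

Every vertex that cannot reach $\top$ has value $-1$. Otherwise, take such a vertex $v$ of maximum value. Then $\beta_v>0$, so by (4) all its successors have the same value. Repeating this along a path to $\bot$ gives a contradiction.

Merge these vertices into $\bot$ as well. Each of the remaining $n$ *inner* vertices can now reach both sinks. Vectors are indexed by inner vertices, and the sink values are held fixed.

**The operator.** For $-1\le a\le b\le1$, put $D=2+\kappa(b-a)$. The partial derivatives of $\Phi$ are $(2+2\kappa b)/D^2$ and $(2-2\kappa a)/D^2$. They are nonnegative and sum to $2/D\le1$.

Let $\bar y$ be $y$ clamped to $[-1,1]^n$. Then $F_v(y)=\Phi(\bar y_v^-,\bar y_v^+)$ defines a monotone nonexpansive map on $\mathbb R^n$ that fixes $x^*$.

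A *selection* assigns a successor $a(v)$ to every inner vertex $v$. It is *proper* if following it always leads to a sink. Put $K_0=n2^{n(n+1)}$.

**Lemma 6.**

1. Every inner vertex has $|x_v^*|\le1-2^{1-n}$. Hence $\alpha_v,\beta_v\ge2^{-n}$.
2. There is a proper selection of $x^*$-minimizing successors.
3. Let $a$ be proper. Give the edges out of each inner vertex $v$ nonnegative weights of total at most 1, with weight at least $2^{-n-1}$ on the edge to $a(v)$. Let $P$ be the weight matrix restricted to inner vertices. Then $(I-P)^{-1}$ exists, is nonnegative, and has norm at most $K_0$.

*Proof.* (1) For $-1\le a\le b\le1$,

$$1+\Phi(a,b)\ge1+\Phi(-1,b)=\frac{(1+\kappa)(1+b)}{2+\kappa(1+b)}\ge\frac{1+b}2 .$$

Applying this along a path of length at most $n$ to $\top$ gives $1+x_v^*\ge2^{1-n}$. The other bound is symmetric.

(2) Suppose that some vertices cannot reach a sink along minimizing edges. Let $U$ consist of those of least value among them. For $v\in U$ we have $x_v^{*-}\ge x_v^*$. By (4) and $\alpha_v>0$, all successors of $v$ have value $x_v^*$. They are therefore minimizing and lie in $U$. So no edge leaves $U$, a contradiction. Shortest paths to the sinks along minimizing edges give the selection.

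(3) The random walk defined by the weights leaves the inner vertices within $n$ moves with probability at least $2^{-n(n+1)}$. Hence $\|P^n\|\le1-2^{-n(n+1)}$ and $\|\sum_jP^j\|\le K_0$. ∎

**Lemma 7.** Condition (E) holds with constant $K_0+1$.

*Proof.* First let $y\in[-1,1]^n$. Put $r=\|F(y)-y\|$ and $e=y-x^*$, with $e=0$ at the sinks. Put $\lambda_v=2/(2+\kappa(y_v^+-y_v^-))$, which lies in $[1/2,1]$. Substituting (3) and (4) gives the identity

$$F_v(y)-x_v^*=\lambda_v\big[\alpha_v(y_v^+-x_v^{*+})+\beta_v(y_v^--x_v^{*-})\big].$$

Let $b(v)$ be a $y$-maximizing successor, and let $a$ be the selection from Lemma 6(2). Then

$$e_v\le r+\lambda_v\alpha_ve_{b(v)}+\lambda_v\beta_ve_{a(v)} .$$

By Lemma 6(3), $e_v\le K_0r$. Negating all values and exchanging the sinks gives $-e_v\le K_0r$.

For general $y$, the vector $F(y)=F(\bar y)$ lies in $[-1,1]^n$. So both $\|y-\bar y\|$ and $\|F(\bar y)-\bar y\|$ are at most $\|F(y)-y\|$. The claim follows. ∎

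In particular, (3) has a unique solution in $[-1,1]^n$, so Section 2 applies.

Let $S$ consist of $1$ and all nonzero differences $|x_u^*-x_w^*|$, sinks included. Then $|S|\le(n+2)^2$.

**Lemma 8.** There is a Newton step for $S$, with $K=17K_0$, that takes polynomially many steps.

*Proof.* Let $(y,\rho)$ be an estimate with $\rho\le1$. Since $1\in S$, we have $\rho\le\omega$. Clamp $y$ to the range in Lemma 6(1), which does not increase its error.

Let $b(v)$ be a $y$-maximizing successor of $v$. Call an edge $(v,w)$ *admissible* if $y_w\le y_v^-+2\rho$. All $x^*$-minimizing edges are admissible. By Lemma 6(2), a backward search from the sinks finds a proper selection $a$ of admissible edges.

Let $\sigma$ be either $x^*_{a(v)}-x_v^{*-}$ or $x_v^{*+}-x^*_{b(v)}$. Then $\sigma\in S\cup\{0\}$ and $\sigma\le4\rho$. By (1), either $\sigma\le\omega\rho$ or $\omega\ge\rho/\sigma\ge1/4$. In both cases,

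$$\sigma\le16\omega\rho.\tag{5}$$

Consider the polynomial

$$R_v(z)=(1-\kappa z_v)z_{b(v)}+(1+\kappa z_v)z_{a(v)}-2z_v.$$

By (4) and (5), $|R_v(x^*)|\le32\omega\rho$. With $d_v=y_{b(v)}-y_{a(v)}\in[0,2]$, the linearization of $R_v$ at $y$ is

$$\Lambda_v(z)=(1-\kappa y_v)z_{b(v)}+(1+\kappa y_v)z_{a(v)}-(2+\kappa d_v)z_v+\kappa d_vy_v .$$

The difference is

$$\Lambda_v(z)-R_v(z)=\kappa(z_v-y_v)(z_{b(v)}-z_{a(v)}-d_v).$$

Hence $|\Lambda_v(x^*)|\le32\omega\rho+2\rho^2\le34\omega\rho$.

Divide each equation $\Lambda_v(z)=0$ by $2+\kappa d_v\in[2,4]$. The system takes the form $z=Pz+f$, with $P$ as in Lemma 6(3), and $x^*$ satisfies it up to an error of $17\omega\rho$. Its unique solution, found by Gaussian elimination, therefore has $\|z-x^*\|\le17K_0\omega\rho$. ∎

**Proof of Theorem 2(a).** Lemmas 4, 7 and 8, together with Section 2, decide THRESH$_\tau$ in polynomially many steps. For approximation, apply Lemma 3 once to the estimate $(0,1)$ with $\delta=2^{-b}$. All numbers then have polynomial bit length, so no oracle is needed. ∎

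## 6. Lower bounds

A *$\Phi$-circuit* is a circuit built from the constant $1$, negation, and the gate $\Phi$ of (3). It can compute $0=\Phi(1,-1)$, and all its values lie in $[-1,1]$.

**Lemma 9.** Fix a rational $\kappa\in(0,1]$. From a PosSLP instance one can construct, in polynomial time, a $\Phi$-circuit whose output is positive for a yes-instance and negative for a no-instance.

*Proof.* **Gadgets.** Put $H(a)=\Phi(a,0)$. Direct calculation gives

$$H(a)=\frac a{2+\kappa|a|},\qquad\Phi(a,-H(a))=\frac a{4+\kappa|a|},\qquad H(H(a))=\frac a{4+3\kappa|a|}.$$

The last two agree to first order, so subtracting them yields a squaring gadget:

$$Q(a):=\Phi\big(\Phi(a,-H(a)),\,-H(H(a))\big)=\frac{\kappa\,a|a|}{16+20\kappa|a|+5\kappa^2a^2}.$$

Define also

$$\mathrm{Mul}(a,b)=\Phi\big(Q(\Phi(a,b)),\,-H(\Phi(Q(a),Q(b)))\big).$$

Suppose that $s\to0^+$, $a=(i+o(1))s$ and $b=(j+o(1))s$, for fixed integers $i,j\ge0$. Then

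$$\Phi(a,b)=(i+j+o(1))\frac s2,\qquad\mathrm{Mul}(a,b)=(ij+o(1))\frac{\kappa s^2}{64}.\tag{6}$$

The second formula holds because the two arguments of the outer $\Phi$ are $((i+j)^2+o(1))\kappa s^2/64$ and $-(i^2+j^2+o(1))\kappa s^2/64$.

**Simulation.** Replace the given integer $N$ by $2N-1$. This preserves the answer and makes $N$ nonzero. Represent every intermediate integer as a difference of two nonnegative integers. We obtain a $\{+,\times\}$-circuit on the inputs $0,1$ with outputs $N_1,N_2$ such that $N=N_1-N_2$.

Arrange this circuit in layers, each consisting only of additions or only of multiplications of values from the previous layer. Values, including $0$ and $1$, are carried forward as $x+0$ or $x\cdot1$. The size stays polynomial.

Replace the input $1$ by a parameter $t$, additions by $\Phi$, and multiplications by Mul. Apply (6) layer by layer. In each layer, a gate that had value $i$ now has value $(i+o(1))s(t)$ as $t\to0^+$. Here $s(t)>0$ is common to the layer and tends to $0$.

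Let $a_1,a_2$ be the two outputs, and put $f(t)=\Phi(a_1,-a_2)$. Then $f(t)$ has the sign of $N$ for all sufficiently small $t>0$.

**Choosing $t$.** The set $X=\{t\in(0,1]:\operatorname{sgn}(N)f(t)\le0\}$ is defined by an existential formula of degree two and polynomial length, with one variable per gate. If $X$ is nonempty, its infimum is a positive boundary point. By Fact B, we can compute a polynomially bounded $m\ge1$ such that $X$ is disjoint from $(0,2^{-2^m}]$.

We have $0<Q(t)\le t^2/16$ for $t>0$. So applying $Q$ to the constant $1$ a total of $m$ times produces a number in this interval. Use it as $t$. ∎

**Proof of Theorem 2(b).** For every gate $g$ of the circuit, create vertices $g$ and $\bar g$. The constant $1$ is represented by $\top$, and its mirror image by the target $\bot$. Negation exchanges the two copies. If $g=\Phi(g_1,g_2)$, give $g$ the successors $g_1,g_2$, and give $\bar g$ the successors $\bar g_1,\bar g_2$.

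The function $\Phi$ is symmetric and odd. By (3) and induction, $x^*_g$ is the value of gate $g$, and $x^*_{\bar g}=-x^*_g$. The output vertex thus has threshold above $1/2$ for a yes-instance and below $1/2$ for a no-instance. ∎

**Proof of Theorem 1(c).** Take $\kappa=1$. For $-1\le a\le b\le1$,

$$\operatorname{val}\begin{pmatrix}-1&b\\1&a\end{pmatrix}=\Phi(a,b).$$

Indeed, the row mixture $(\frac{1-z}2,\frac{1+z}2)$ earns $z$ against the first column and $\frac{a+b}2-z\frac{b-a}2$ against the second. The first payoff is increasing in $z$, the second is nonincreasing, and they meet at $z=\Phi(a,b)$.

Replace each non-sink vertex of the graph above by three states. At one the minimizer picks a successor, at one the maximizer picks a successor, and the third plays this matrix. The entries $a$ and $b$ move to the first and second state respectively. The entries $\pm1$, and the sinks, pay their value and stop.

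Number the states of this acyclic game so that every move decreases the number. Multiply the rewards at state $s$ by $2^{-s}$. Let each move from $s$ to $t$ happen with probability $2^{t-s}\le1/2$, and let play stop otherwise.

This is a Shapley game with $\gamma=1/2$. By induction, the value of state $s$ has been multiplied by $2^{-s}$, so its sign is unchanged. ∎

## 7. What remains open

For Shapley games with unrestricted action sets, our upper bound uses nondeterminism, and we do not prove membership in $\mathrm P^{\mathrm{PosSLP}}$. The main obstacle is to choose the supports $(I,J)$ so that they change only polynomially often. The method also needs $\log K$ to be polynomial, so it does not cover the undiscounted games of [2, 18].
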